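\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\Hone}{\mathcal H^1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\title[Propagation of regularity for SQG]{Necessary and Sufficient Conditions for Propagation of Regularity by the Surface Quasi-Geostrophic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to the energy method for the inviscid surface quasi-geostrophic equations. In a class of norms of order at least one, which contains the Sobolev, H\"older, Besov and Triebel--Lizorkin norms together with their Lorentz, Orlicz and logarithmic variants, norm inflation occurs whenever the norm fails to control the velocity gradient. We assume neither a scaling law nor a rule for summing the dyadic pieces.

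We then classify all Sobolev spaces $W^kY$, $k\ge1$, over a rearrangement-invariant space $Y$. The norm is propagated exactly when the periodic Hilbert transform is bounded on $Y$ and either $k\ge3$, or $k=2$ and $Y$ embeds locally in $L^{2,1}$. In every other case there is norm inflation. Besov spaces of generalized smoothness are classified as well. Finally, in the ill-posed spaces $W^{k,1}(\R^2)$, $k\ge3$, we determine which individual solutions keep their regularity. They are those for which $\nabla^\perp\theta_0\cdot\nabla D^\beta\theta_0$ lies in the Hardy space for all $|\beta|=k-1$. All others lie outside $W^{k,1}$ at every small positive time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem on $\R^2$ for the inviscid surface quasi-geostrophic equations,
\begin{equation}\label{SQG}\tag{SQG}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=R^\perp\theta=\nabla^\perp(-\Delta)^{-1/2}\theta,\qquad \theta|_{t=0}=\theta_0 .
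\end{equation}
Constantin, Majda and Tabak \cite{CMT} study this system as a model of front formation, in which $\nabla^\perp\theta$ is stretched like the vorticity of a three-dimensional ideal fluid.

The energy method derives well-posedness in a space $X$ from two facts: the norm of $X$ dominates $\|\nabla u\|_{L^\infty}$, and the Riesz transforms are bounded on $X$. Are these requirements of the method, or of the equation? The question has been studied one family of spaces at a time, by designing data for a given norm. Most recently, Cozzi, Harrison and Radke \cite{CHR} prove ill-posedness in $W^{k,1}(\R^2)$ for $k\ge3$, where the first fact holds and the second fails. They leave the cases $k=1,2$ open.

We show that the first fact is necessary in a general class of norms. We deduce complete classifications of the Sobolev and Besov spaces built on rearrangement-invariant norms. In $W^{k,1}$ we also decide the fate of each initial datum.

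\subsection{Main Results}
Let $\D$ be the space of real functions in $C_c^\infty(\R^2)$, and let $\D_L$ consist of those supported in the open ball $B_L$. A \emph{smooth solution} always has datum in $\D$.

\begin{definition}
Let $\|\cdot\|_X$ be a norm on $\D$. We say that \eqref{SQG} \emph{propagates} $X$ if for every $L$ there are $c,C>0$ such that each $\theta_0\in\D_L$ generates a smooth solution for $0\le t\le c/\|\theta_0\|_X$, with $\|\theta(t)\|_X\le C\|\theta_0\|_X$. We say that \eqref{SQG} has \emph{norm inflation} in $X$ if there is an $L$ such that, for every $\eps>0$, some smooth solution with $\theta_0\in\D_L$ satisfies
\[
\|\theta_0\|_X<\eps\qquad\text{and}\qquad\|\theta(t)\|_X>1/\eps\quad\text{for some }0<t<\eps .
\]
\end{definition}

The two properties exclude each other. Below, $Y$ is a rearrangement-invariant Banach function space on $\R^2$ in the sense of \cite{BS}, such as a Lebesgue, Lorentz or Orlicz space. The operators $P_N$, $N=1,2,4,\dots$, are the Littlewood--Paley projections. A \emph{weight} is a positive sequence with $2w(N)\le w(2N)\le Cw(N)$. We put
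\[
\|f\|_{W^kY}=\sum_{|\alpha|\le k}\|D^\alpha f\|_Y,\qquad
\|f\|_{B^w_{Y,q}}=\big\|\big(w(N)\|P_Nf\|_Y\big)_N\big\|_{\ell^q},\qquad
\nu(N)=\frac{N}{w(N)\|\mathbf 1_{B_{1/N}}\|_Y}.
\]

\begin{definition}
A norm $\|\cdot\|_X$ on $\D$ is \emph{admissible} if it is translation invariant, if $\|f\circ A\|_X\le C\|f\|_X$ uniformly for $A$ in each compact subset of $GL_2(\R)$, and if for some $Y$ and some weight $w$
\begin{equation}\label{sandwich}
C^{-1}\|f\|_{B^w_{Y,\infty}}\le\|f\|_X\le C\|f\|_{B^w_{Y,1}} .
\end{equation}
\end{definition}

Condition \eqref{sandwich} fixes the size of a single dyadic piece and leaves free the way in which different pieces combine. The norms of $W^kY$ with $k\ge1$ and of $B^w_{Y,q}$ are admissible. So are those of $C^{k,\gamma}$ with $k\ge1$, and of $H^{s,p}$ and $F^s_{p,q}$ with $s\ge1$ and $p,q\ge1$.

\begin{theorem}[Control of the Velocity Gradient]\label{T1}
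Let $X$ be admissible. If \eqref{SQG} does not have norm inflation in $X$, then for every $L$ there is a constant $C_L$ such that
\begin{equation}\label{gradient}
\|\nabla R^\perp f\|_{L^\infty}\le C_L\|f\|_X\qquad\text{for all }f\in\D_L .
\end{equation}
\end{theorem}

For a function $h$ on $\T=\R/2\pi\mathbb Z$, let $\|h\|_{Y(\T)}$ be the $Y$ norm of $h(x_1)\mathbf 1_{[0,2\pi]\times[0,1]}(x)$, and let $\tilde h$ be the periodic Hilbert transform of $h$.

\begin{theorem}[Classification]\label{T2}
Let $Y$ be a rearrangement-invariant space.
\begin{enumerate}
\item[(a)] For an integer $k\ge1$, \eqref{SQG} propagates $W^kY$ if and only if both of the following hold:
\begin{enumerate}
\item[(i)] the map $h\mapsto\tilde h$ is bounded on $Y(\T)$;
\item[(ii)] $k\ge3$, or $k=2$ and $\|\mathbf 1_{B_1}h\|_{L^{2,1}}\le C\|h\|_Y$ for all $h\in Y$.
\end{enumerate}
\item[(b)] For a weight $w$ and $1\le q\le\infty$, \eqref{SQG} propagates $B^w_{Y,q}$ if and only if $\nu\in\ell^{q'}$, where $1/q+1/q'=1$.
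\end{enumerate}
In every case in which the norm is not propagated, there is norm inflation.
\end{theorem}

For example, $W^{k,p}$ is propagated exactly when $1<p<\infty$ and $k>1+2/p$. The space $W^2L^{2,1}$, in which well-posedness is proved in \cite{CHR}, locally contains every propagated space $W^kY$, and there is norm inflation in $W^2L^{2,q}$ for all $q>1$. There is norm inflation in $W^k(L\log^aL)$ however large $k$ and $a$ are. If $Y=L^p$, $q>1$ and $w(N)=N^{1+2/p}\log^a(2N)$ with $a\ge0$, then $B^w_{Y,q}$ is propagated exactly when $a>1-1/q$.

For the last theorem we recall from \cite[Appendix B]{CHR} that each $\theta_0\in W^2L^{2,1}$ generates a unique solution in $L^\infty([0,T];W^2L^{2,1})\cap C([0,T];W^1L^{2,1})$ for $T=c/\|\theta_0\|_{W^2L^{2,1}}$, with norm at most $C\|\theta_0\|_{W^2L^{2,1}}$. We call a solution in this class \emph{strong}, whatever the value of $T$. Since $W^{3,1}\subset W^2L^{2,1}$, the result applies to $\theta_0\in W^{k,1}$ with $k\ge3$. Let $\Hone$ be the real Hardy space, and set
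\[
\mathcal J(\theta_0)=\sum_{|\beta|=k-1}\big\|\nabla^\perp\theta_0\cdot\nabla D^\beta\theta_0\big\|_{\Hone}\in[0,\infty].
\]

\begin{theorem}[The Hardy Space Criterion]\label{T3}
Let $k\ge3$, and let $\theta$ be a strong solution on $[0,T]$ with $\theta_0\in W^{k,1}(\R^2)$. Then $\theta\in C([0,T];W^{k,1})$ if and only if $\mathcal J(\theta_0)<\infty$. Moreover, there are $c,C>0$ depending only on $k$ such that
\begin{equation}\label{law}
c\,t\,\mathcal J(\theta_0)-C\|\theta_0\|_{W^{k,1}}\le\|\theta(t)\|_{W^{k,1}}\le C\,t\,\mathcal J(\theta_0)+C\|\theta_0\|_{W^{k,1}}
\end{equation}
for $0<t\le\min\{T,c/\|\theta_0\|_{W^{k,1}}\}$. In particular, if $\mathcal J(\theta_0)=\infty$, then $\theta(t)\notin W^{k,1}$ at every such time.
\end{theorem}

\begin{remark}
The criterion yields explicit examples near any nonzero $\bar\theta_0\in\D$. After a rigid motion, $\partial_2\bar\theta_0(0)\ne0$. Take $\chi\in\D_{1/2}$ equal to $1$ near the origin, and let
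\[
\theta_0=\bar\theta_0+\eps\chi(x)p(x_1),\qquad p^{(k)}(s)=\frac1{|s|\log^2|s|}.
\]
Then $\theta_0\in W^{k,1}$. Near the origin, $\nabla^\perp\theta_0\cdot\nabla\partial_1^{k-1}\theta_0$ equals $-\eps\,\partial_2\bar\theta_0\,p^{(k)}(x_1)$ plus a bounded function. Its smooth maximal function is therefore at least $c/|x_1\log|x_1||$ there, which is not integrable. Hence the solution is outside $W^{k,1}$ at every small positive time. This strengthens \cite[Theorem 1.2]{CHR}, which produces nearby data for which the norm is essentially unbounded as $t\to0$.
\end{remark}

\begin{remark}
We do not treat norms of order less than one. The negative conclusion in Theorems \ref{T1} and \ref{T2} is norm inflation for smooth solutions, and we do not claim nonexistence in that generality. The positive conclusion is a uniform lifespan and an a priori bound. Continuity of the solution map in $X$ is not addressed.
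\end{remark}

\subsection{Literature Review}
For the Euler equations, the link between an uncontrolled velocity gradient and ill-posedness is due to Bourgain and Li \cite{BL}, who treat the critical Sobolev and Besov spaces. Their scheme, a large Lagrangian deformation followed by a high frequency perturbation, is also ours. The integer $C^k$ spaces are treated in \cite{BL2,EM}. Later work reaches further families. For the two-dimensional equations, Harrison and Radke \cite{HR} prove well-posedness in spaces of generalized smoothness, Cozzi, Harrison and Radke \cite{CHRlog} prove the matching ill-posedness in logarithmic refinements of $H^2$, and Shikh Khalil \cite{SK} settles $B^1_{\infty,q}$ for $1<q<\infty$. Ill-posedness for general weights is posed as a further problem in \cite{CHRlog}. Theorem \ref{T2}(b) solves the corresponding problem for \eqref{SQG} on the Besov scale.

For \eqref{SQG}, local well-posedness is known in Sobolev spaces \cite{CMT}, in Triebel--Lizorkin spaces \cite{Chae} and in the Besov spaces $B^{1+2/p}_{p,1}$ \cite{WJ}. Elgindi and Masmoudi \cite{EM} obtain mild ill-posedness in $W^{1,\infty}$. Strong ill-posedness in $H^2$ is proved by Jeong and Kim \cite{JK} and by C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}. The latter also cover $C^k$ with $k\ge2$ and $H^s$ with $3/2<s<2$. Chen, Miao and Xie \cite{CMX} reach $1<s<2$, with loss of a fixed amount of regularity. Theorems \ref{T1} and \ref{T2} give norm inflation in all these spaces on $\R^2$, though not the nonexistence and loss statements of those papers.

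The study of the $L^1$ endpoint is more recent. Planar vorticity in $W^{2,1}$ is propagated \cite{CH,DJ}, whereas Ban, Guo and Zhang \cite{BGZ} show that velocity in $W^{3,1}$ is not. Their proof and that of \cite{CHR} take a bad profile from the Bonami--Poornima theorem. Such an argument shows that bad data exist but does not identify them. We know of no earlier criterion of the type in Theorem \ref{T3}.

\subsection{Proof Strategy}
Suppose that there is no norm inflation in $X$. Testing with oscillatory packets, we first show that data which are small in $X$ have flow maps with bounded gradient. We must then pass from bounded deformation to \eqref{gradient}. The known constructions of large deformation in critical spaces add up many scales whose strains all have the same sign. We cannot choose signs, since all we would know about $X$ is that it contains some function of small norm with a large velocity gradient.

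Averaging over rotations and dilations reduces such a function to the form $|x|\,g(\log|x|)\sin2\phi$, whose strain at the origin is a multiple of $\int g$. We split the velocity into a linear part and a remainder, following Kiselev and \v Sver\'ak \cite{KS} and Elgindi \cite{E}; see \cite{JK} for \eqref{SQG} and \cite{ESK,SK} for related reduced models. The strain then obeys an ordinary differential equation in the variable $\log|x|$, driven by the primitive of $g$. The Doss--Sussmann transformation \cite{Doss,Sus} solves it with no sign condition, up to an error quadratic in $g$.

That error need not be small, so we use the dynamics a second time. We transfer $g$ to the angular modes $4$ and $8$, which create no strain at the origin, as in \cite{EJ}. Their interaction generates new modes, to which the first step applies. Two such interactions can be combined into a positive definite form in $g$, and this bounds $\|g\|_{L^2}$ by the norm of $X$.

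The Hilbert transform enters through the multiplier computed in \cite[Lemma 2.1]{CHR}. On a profile $h$ with a single phase, it acts as $h\mapsto h\cos\beta+\tilde h\sin\beta$. Such profiles do not interact with themselves at leading order, so neither the Bonami--Poornima theorem nor a dilution argument is needed.

For Theorem \ref{T3}, let $J=\nabla^\perp\theta\cdot\nabla D^{k-1}\theta$. We show that the term $D^ku\cdot\nabla\theta$, which obstructs the $L^1$ estimate, equals $-RJ$ up to an integrable commutator. Its integrability thus places $J$ in $\Hone$, where all singular integrals are bounded. The resulting system closes because $\nabla^\perp\theta\cdot\nabla$ commutes with the material derivative, as in Chemin's theory of striated regularity \cite{Che}.

\subsection{Notational Conventions}
We write $\Lambda=(-\Delta)^{1/2}$, $R=\nabla\Lambda^{-1}$, $x^\perp=(-x_2,x_1)$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$. Repeated indices are summed. The flow of $u$ is $\Phi_t$, and $D_t=\partial_t+u\cdot\nabla$. We put $\Lip(\theta)=\|\nabla\theta\|_\infty+\|\nabla R^\perp\theta\|_\infty$. A smooth solution is unique, and it continues as long as $\Lip(\theta)$ is bounded \cite{CMT}. If $\theta$ is a solution, so is $\lambda\theta(\lambda t,x)$.

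The letters $M,N$ denote powers of two. Fix a smooth radial $\hat\rho$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_N$ be the multiplier $\hat\rho(\xi/N)$, with kernel $\rho_N$. Then $P_1=S_1$ and $P_N=S_N-S_{N/2}$ for $N\ge2$.

We use the following facts from \cite{BS}. One has $L^1\cap L^\infty\subset Y$. Dilations and convolutions with $L^1$ functions are bounded on $Y$. The norm is lower semicontinuous under weak convergence in $L^1_{\rm loc}$, and $|E|^{-1}\int_E|h|\le\|h\|_Y/\|\mathbf 1_E\|_Y$. Two consequences are
\begin{gather}
N\|P_Nf\|_\infty\le C\nu(N)\,w(N)\|P_Nf\|_Y,\label{bernstein}\\
w(M)\|P_M\varphi_N\|_Y\le\frac{C_\varphi}{\nu(N)}\min\Big\{\frac MN,\frac NM\Big\},\qquad\varphi_N(x)=N^{-1}\varphi(Nx),\label{bump}
\end{gather}
where $\varphi\in\D$ has mean zero. For \eqref{bernstein}, write $P_Nf=\rho_{2N}*P_Nf$ and split the integral into squares of side $1/N$. For \eqref{bump}, write $\varphi$ as the divergence of a test field if $M\le N$, and use high derivatives of $\varphi$ if $M>N$.

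\subsection{Organization of the Paper}
Sections \ref{S2}, \ref{S3} and \ref{S4} contain the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}. The energy estimates are proved in Appendix \ref{SA} and the commutator estimates in Appendix \ref{SB}. Section \ref{S4} depends only on Appendix \ref{SB}.

\section{Proof of Theorem \ref{T1}: Control of the Velocity Gradient}\label{S2}

In this section $X$ is admissible, and we assume that there is no norm inflation in $X$.

\subsection{The Oscillatory Packet}
Let $\bar\theta$ be a smooth solution on $[0,1]$, with flow $\Phi_t$. Fix $\xi\in\R^2\setminus\{0\}$, $f\in\D$ and a real trigonometric polynomial $\eta$ of mean zero on $\T$. Define
\begin{gather*}
\zeta(t,y)=\nabla\Phi_t(y)^{-T}\xi,\qquad\beta(t,y)=\xi^\perp\cdot\nabla\bar\theta_0(y)\int_0^t\frac{dt'}{|\zeta(t',y)|},\\
\Psi_N(t,\Phi_t(y))=f(y)\big[\eta(N\xi\cdot y)\cos\beta(t,y)+\tilde\eta(N\xi\cdot y)\sin\beta(t,y)\big].
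\end{gather*}
The next lemma, which does not involve $X$, is proved in Appendix \ref{SA}.

\begin{lemma}\label{packet}
Let $0<\delta_N\le C/N$. For large $N$, the solution $\theta$ with datum $\bar\theta_0+\delta_Nf(x)\eta(N\xi\cdot x)$ is smooth on $[0,1]$, and for every $j\ge0$
\[
\sup_{0\le t\le1}\big\|\nabla^j(\theta-\bar\theta-\delta_N\Psi_N)\big\|_\infty\le C_j\,\delta_NN^{j-1/2},
\]
with $C_j$ independent of $N$.
\end{lemma}

\begin{proposition}\label{deformation}
For each $L$ there are $c_L,K_L>0$ such that every smooth solution $\bar\theta$ on $[0,1]$ with $\bar\theta_0\in\D_L$ and $\|\bar\theta_0\|_X\le c_L$ satisfies
\[
\|\bar\theta(1)\|_X\le K_L\|\bar\theta_0\|_X,\qquad\sup_{B_L}|\nabla\Phi_1|\le K_L .
\]
\end{proposition}

\begin{proof}
By assumption there is $\eps>0$ such that smooth solutions with $\theta_0\in\D_L$ and $\|\theta_0\|_X<\eps$ obey $\|\theta(t)\|_X\le1/\eps$ for $t<\eps$. Apply this to $\lambda\theta(\lambda t)$ with $\lambda=\eps/(2\|\theta_0\|_X)$. For smooth solutions on $[0,1]$ with $\theta_0\in\D_L$ we obtain
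\begin{equation}\label{linearbound}
\|\theta(1)\|_X\le2\eps^{-2}\|\theta_0\|_X\qquad\text{whenever }\|\theta_0\|_X<\eps^2/2 .
\end{equation}
This gives the first claim with $c_L=\eps^2/4$.

Now fix $y_0\in B_L$, and let $\mu\ge1$ be the largest power of two not exceeding the operator norm $|\nabla\Phi_1(y_0)|$. A $2\times2$ matrix of determinant one has the same norm as its inverse. Hence there is $\xi$ with $1/2<|\xi|\le1$ and $|\zeta(1,y_0)|=\mu$. The function $m(\zeta)=\hat\rho(\zeta/\mu)-\hat\rho(2\zeta/\mu)$ equals $1$ when $|\zeta|=\mu$. Choose $f\in\D_L$ with $\|f\|_Y=1$, supported so close to $y_0$ that $m(\zeta(1,y))\ge1/2$ on $\supp f$.

Unless $N/8\le M\le8N$, the norm of $P_M(f\cos(N\xi\cdot x))$ in $L^1\cap L^\infty$ decays faster than any power of $\max\{M,N\}$. So \eqref{sandwich} gives $\|f\cos(N\xi\cdot x)\|_X\le Cw(N)$ for large $N$, where $C$ depends only on $X$. We apply Lemma \ref{packet} with $\eta=\cos$ and $\delta_N=c'/w(N)$. If $c'=c'(X,\eps)$ is small, then \eqref{linearbound} gives $\|\theta(1)\|_X\le1$.

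On the other hand, Lemma \ref{packet} and \eqref{phase} show that, uniformly in $y$,
\[
(P_{\mu N}\theta)(1,\Phi_1(y))=\delta_N\big[m(\zeta(1,y))f(y)\cos(N\xi\cdot y-\beta(1,y))+o(1)\big].
\]
We restrict to $y\in\supp f$ and use that $\Phi_1$ preserves measure. Since $|\cos|\ge\cos^2$ and $\cos^2(N\xi\cdot y-\beta)\rightharpoonup1/2$, we get $\liminf\delta_N^{-1}\|P_{\mu N}\theta(1)\|_Y\ge1/4$. Thus $1\ge c\,w(\mu N)\delta_N\ge cc'\mu$, which bounds $\mu$.
\end{proof}

\begin{lemma}\label{zygmund}
For all $f\in\D$ and $x\in\R^2$,
\[
\|f\|_\infty\le C\|f\|_X,\qquad|f(x)+f(-x)-2f(0)|\le C|x|\,\|f\|_X .
\]
\end{lemma}

\begin{proof}
Take a nonzero radial $\varphi\in\D_1$ of mean zero. Then $R^\perp\varphi=\Omega(|x|)x^\perp$, where $\Omega\not\equiv0$ tends to zero at infinity. Fix $r$ with $\Omega'(r)\ne0$, and let $L=r+1$. The function $A\varphi_N$ is a steady solution, and its flow satisfies $|\nabla\Phi_1|\ge Ar|\Omega'(r)|$ on the circle $|x|=r/N$. By \eqref{sandwich} and \eqref{bump}, its norm is at most $c_L$ if $A=c\,\nu(N)$. Proposition \ref{deformation} therefore shows that $\nu$ is bounded. Now \eqref{bernstein} gives $\|P_Nf\|_\infty\le CN^{-1}\|f\|_X$, and the second difference of $P_Nf$ is at most $C\min\{N^{-1},N|x|^2\}\|f\|_X$. It remains to sum over $N$.
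\end{proof}

\subsection{Accumulating Strain over Many Scales}
We use the coordinates $x=e^se_\phi$, where $e_\phi=(\cos\phi,\sin\phi)$. For a function $h$ on $\R^2$ let
\[
h^\sharp(s,\phi)=\frac{h(x)}{|x|},\qquad[h]_{m,p}=\|h^\sharp\|_{W^{m,p}(\R\times\T)} .
\]
In particular, $[h]_{0,2}=\||x|^{-2}h\|_2$. We call $\theta$ \emph{odd-odd} if it is odd in both $x_1$ and $x_2$. This symmetry is preserved by \eqref{SQG}. For an odd-odd $\theta\in\D$, define $a$ and $v$ by
\begin{equation}\label{split}
\kappa(y)=\frac{3y_1y_2}{2\pi|y|^5},\qquad a(s)=\int_{|y|>e^s}\kappa\,\theta\,dy,\qquad R^\perp\theta=a(s)\,(-x_1,x_2)+v .
\end{equation}
The following estimates are proved in Appendix \ref{SA}.

\begin{lemma}\label{cylinder}
Let $\theta\in\D$ be odd-odd. For $1<p<\infty$ and $m\ge0$,
\begin{equation}\label{key}
[v]_{m,p}+\|a'\|_{W^{m,p}(\R)}\le C[\theta]_{m,p} .
\end{equation}
For $2\le p<\infty$, an odd-odd smooth solution satisfies
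\begin{equation}\label{energy}
\Lip(\theta)\le C\big(\|a\|_\infty+[\theta]_{3,p}\big),\qquad\frac d{dt}[\theta]_{3,p}\le C\big(\|a\|_\infty+[\theta]_{3,p}\big)[\theta]_{3,p}.
\end{equation}
If in addition $a\equiv0$, then $[\partial_t\theta]_{0,p/2}\le C[\theta]_{3,p}^2$.
\end{lemma}

\begin{proposition}\label{strain}
If $f=|x|\,g(s)\sin2\phi$ belongs to $\D_L$, then $G(s)=\int_s^\infty g$ satisfies
\[
\sup_s|G(s)|\le C_L\big(\|f\|_X+\|g\|_{H^3(\R)}\big).
\]
\end{proposition}

\begin{proof}
By homogeneity, it suffices to find $G_*,\eps>0$, depending only on $X$ and $L$, for which the conditions
\[
\sup|G|=G_*,\qquad\|f\|_X\le c_L,\qquad\|g\|_{H^3}\le\eps
\]
are contradictory.

\medskip\noindent\textbf{The reduced equation.}
Let $F_\lambda=\operatorname{diag}(e^{-\lambda},e^\lambda)$ and
\[
\sigma(\lambda)=\int_\T\kappa(F_\lambda e_\phi)\sin2\phi\,d\phi=\frac3{4\pi}\int_\T\frac{\sin^22\phi}{|F_\lambda e_\phi|^5}\,d\phi .
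\]
This function is smooth, even and positive, and $|\sigma'|\le5\sigma$. The substitution $\tan\phi=e^{-2\lambda}z$ shows that $\sigma(\lambda)\le Ce^{-\lambda}$, so $\sigma$ is bounded. Hence
\[
\mathcal V(\alpha)(t)=\sigma\Big(\int_0^t\alpha\Big)
\]
is a bounded, globally Lipschitz, $C^1$ vector field on $C[0,1]$. Let $(\mathcal E_r)_{r\in\R}$ be its flow. Both $\mathcal V$ and $\mathcal E_r$ commute with restriction to a subinterval $[0,t_*]$. Put $\alpha_r=\mathcal E_r(0)$, so that $\|\alpha_r\|_\infty\le|r|\,\|\sigma\|_\infty$ and $\alpha_{-r}=-\alpha_r$.

Choose $\ell>0$ with $e^{\ell-1}-1>K_L$. For $r\ge0$, the integral $\int_0^t\alpha_r$ is nonnegative and increasing in both $t$ and $r$. So if $\int_0^1\alpha_r\le\ell$, then $\alpha_r\ge r\min_{[0,\ell]}\sigma$, and hence $r\le\ell/\min_{[0,\ell]}\sigma$. We may therefore fix $G_*$ such that
\begin{equation}\label{large}
\Big|\int_0^1\alpha_r\,dt\Big|>\ell\qquad\text{for }|r|\ge G_*/2 .
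\end{equation}

\medskip\noindent\textbf{The flow is almost linear on each circle.}
Let $\theta$ be the solution with datum $f$, and let $B=G_*\|\sigma\|_\infty+2$. At time zero, $a=\sigma(0)G$. Suppose that $\theta$ is smooth and $\|a\|_\infty\le B$ on $[0,t_*]$, where $t_*\le1$. Constants may now depend on $B$. If $\eps$ is small, Lemma \ref{cylinder} gives $[\theta]_{3,2}+[v]_{3,2}\le C\eps$ and $\Lip(\theta)\le C$. Since $\Phi_t(0)=0$, it follows that $\big|\log|\Phi_t(y)|-\log|y|\big|\le C_1$. Define
\begin{gather*}
\alpha(t,s)=\int_{|y|>e^s}\kappa(\Phi_t(y))f(y)\,dy,\qquad\lambda(t,s)=\int_0^t\alpha(t',s)\,dt',\\
\gamma(s)=\int_{|s'-s|\le2C_1}|g(s')|\,ds'+\int_0^{t_*}\sup_{|s'-s|\le C_1,\ \phi\in\T}|v^\sharp(t,s',\phi)|\,dt .
\end{gather*}
The Sobolev embedding on bounded pieces of the cylinder gives $\|\gamma\|_2+\|\gamma\|_\infty\le C\eps$.

By a change of variables, $a(t,s')$ is the integral of $\kappa(\Phi_t(y))f(y)$ over $\{|\Phi_t(y)|>e^{s'}\}$. If $|s'-s|\le C_1$, this set differs from $\{|y|>e^s\}$ only where $\big|\log|y|-s\big|\le2C_1$. Therefore
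\begin{equation}\label{aalpha}
|a(t,s')-\alpha(t,s)|\le C\gamma(s)\qquad\text{for }|s'-s|\le C_1 .
\end{equation}
Let $|y|=e^s$. By \eqref{split} and \eqref{aalpha}, the trajectory $\Phi_t(y)$ solves $\dot x=\alpha(t,s)(-x_1,x_2)$ up to a forcing term of size $C|y|\gamma(s)$ in $L^1(0,t_*)$. Duhamel's formula gives
\begin{equation}\label{almostlinear}
|\Phi_t(y)-F_{\lambda(t,s)}y|\le C|y|\gamma(s).
\end{equation}

\medskip\noindent\textbf{Integration in the scale variable.}
Differentiating $\alpha$ in $s$ and using the homogeneity of $\kappa$, we find
\[
\partial_s\alpha(t,s)=-g(s)\int_\T\kappa\big(e^{-s}\Phi_t(e^se_\phi)\big)\sin2\phi\,d\phi .
\]
Regard $\alpha(s)=\alpha(\cdot,s)$ as an element of $C[0,t_*]$. By \eqref{almostlinear},
\[
\alpha'(s)=G'(s)\,\mathcal V(\alpha(s))+e(s),\qquad\int_\R\|e(s)\|_{C[0,t_*]}\,ds\le C\int_\R|g|\gamma\,ds\le C\eps^2 .
\]
A flow preserves its own vector field, so
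\[
\frac d{ds}\,\mathcal E_{-G(s)}(\alpha(s))=D\mathcal E_{-G(s)}(\alpha(s))\,e(s).
\]
Both $\alpha(s)$ and $G(s)$ vanish for large $s$, and the maps $\mathcal E_r$ with $|r|\le G_*$ are uniformly Lipschitz. Integrating, we obtain
\begin{equation}\label{close}
\|\alpha(s)-\alpha_{G(s)}\|_{C[0,t_*]}\le C\eps^2\qquad\text{for all }s .
\end{equation}
With \eqref{aalpha}, this gives $\|a\|_\infty\le G_*\|\sigma\|_\infty+C\eps<B-1$ for small $\eps$. By continuity, the solution is smooth on $[0,1]$ and we may take $t_*=1$.

Choose $s$ with $|G(s)|\ge G_*/2$. Then $e^s<L$. By \eqref{large} and \eqref{close}, $|\lambda(1,s)|\ge\ell-1$. By \eqref{almostlinear}, some point $y$ on a coordinate axis with $|y|=e^s$ has $|\Phi_1(y)|\ge(e^{\ell-1}-1)|y|>K_L|y|$. This contradicts Proposition \ref{deformation}.
\end{proof}

By a \emph{kernel} we mean a smooth, even, complex function on $\R^2\setminus\{0\}$ which is homogeneous of degree $-3$. It acts on $f\in\D$ by the absolutely convergent integral
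\[
\langle K,f\rangle=\frac12\int K(x)\big(f(x)+f(-x)-2f(0)\big)\,dx .
\]

\begin{lemma}\label{kernels}
Let $\mathcal N(f)$ be either $\|f\|_X$ or $\|f\|_X+[f]_{0,2}$. Suppose that some nonzero kernel satisfies $|\langle K,f\rangle|\le C_L\mathcal N(f)$ on $\D_L$ for every $L$. Then $K^{(m)}=|x|^{-3}e^{im\phi}$ satisfies such bounds for each even $m$.
\end{lemma}

\begin{proof}
The kernels satisfying such bounds form a vector space $\mathcal K$. Since $\langle K\circ A,f\rangle=|\det A|^{-1}\langle K,f\circ A^{-1}\rangle$, this space is invariant under $GL_2(\R)$. Averaging over rotations shows that it contains the angular Fourier components of its elements. So $K^{(m)}\in\mathcal K$ for some even $m$. Now
\[
\frac d{d\lambda}\Big|_{\lambda=0}K^{(m)}\circ F_\lambda=\frac{3+m}2K^{(m+2)}+\frac{3-m}2K^{(m-2)},
\]
and neither coefficient vanishes. For small $\lambda\ne0$, the kernel $K^{(m)}\circ F_\lambda$ therefore has nonzero components in the modes $m\pm2$. Thus $K^{(m\pm2)}\in\mathcal K$, and we iterate.
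\end{proof}

\begin{lemma}\label{moments}
For each even $m$ and all $f\in\D_L$, we have $|\langle K^{(m)},f\rangle|\le C_{L,m}\big(\|f\|_X+[f]_{0,2}\big)$.
\end{lemma}

\begin{proof}
Let $|x|\,p(s)\sin2\phi$ be the $\sin2\phi$ component of $f$. Let $g=\chi*p$, where $\chi\in C_c^\infty(-1,1)$ has integral one. The function $f_1=|x|\,g(s)\sin2\phi$ is the integral of $f\circ A$ against a fixed, compactly supported, finite signed measure on $GL_2(\R)$. So $f_1\in\D_{3L}$ and $\|f_1\|_X\le C\|f\|_X$. Minkowski's inequality applies here because \eqref{sandwich} makes the norm continuous on $\D$. Also $\|g\|_{H^3}\le C[f]_{0,2}$ and $\langle\kappa,f\rangle=\frac34\int p=\frac34\int g$. Proposition \ref{strain} gives the bound for the kernel $\kappa$, and Lemma \ref{kernels} completes the proof.
\end{proof}

\subsection{Controlling the Quadratic Error}
We now remove the term $[f]_{0,2}$. An \emph{averaging operator} is a map of the form
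\[
\mathcal Af=\int(f\circ A)\,\chi(A)\,dA,\qquad\chi\in C_c^\infty(GL_2(\R);\R).
\]
It is bounded for the norm of $X$ and maps $\D_L$ into $\D_{CL}$. If $\mathcal A$ is an averaging operator, then so is $x_i\partial_j\mathcal A$, by an integration by parts in $A$. So is the composition of $\mathcal A$ with the projection onto an angular mode $\sin m\phi$.

\begin{proposition}\label{square}
Fix an averaging operator $\mathcal A$. For $f\in\D_L$, let $|x|\,g(s)\sin2\phi$ be the $\sin2\phi$ component of $\mathcal Af$. Then $\|g\|_{L^2(\R)}\le C_{L,\mathcal A}\|f\|_X$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of functions $f\in\D_L$ with $\|g\|_2=1$ and $\|f\|_X\to0$. All limits below are taken along this sequence. We write $\partial=\partial_s$.

\medskip\noindent\textbf{Changing the angular mode.}
Consider a function $|x|\,p(s)\sin m\phi$ with $m\ge2$. The operator $x\cdot\nabla-1$ replaces $p$ by $\partial p$. The operator $x_1\partial_1-x_2\partial_2$, followed by projection onto the mode $\sin(m+2)\phi$, produces $\frac12|x|\,(\partial+1-m)p\,\sin(m+2)\phi$. Set
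\[
q=(\partial-1)(\partial-3)(\partial-5)g .
\]
For each $j$, the functions $|x|g^{(j)}\sin2\phi$, $|x|q^{(j)}\sin4\phi$ and $|x|q^{(j)}\sin8\phi$ are thus images of $f$ under fixed averaging operators. They lie in $\D$, have bounded supports, and tend to zero in $X$. The first is even and vanishes at the origin, so Lemma \ref{zygmund} gives $\|g^{(j)}\|_\infty\to0$. The Gagliardo--Nirenberg inequalities
\[
\|g^{(j)}\|_3^3\le C\|g\|_2^2\|g^{(3j)}\|_\infty,\qquad\|g^{(j)}\|_4^2\le C\|g\|_2\|g^{(2j)}\|_\infty
\]
then show that $g^{(j)}\to0$ in $L^3\cap L^4$ for every $j\ge0$.

\medskip\noindent\textbf{Extracting the quadratic term.}
Let $q_2$ be either $(2+\partial)q$ or $(1-\partial)q$, and solve \eqref{SQG} with
\[
\theta_0=|x|\big(q(s)\sin4\phi+q_2(s)\sin8\phi\big).
\]
The solution is odd-odd and invariant under rotation by $\pi/2$. This rotation reverses the sign of $\kappa$, so $a\equiv0$. By Lemma \ref{cylinder}, the solution eventually exists on $[0,1]$, its support stays in a fixed ball, and uniformly in $t$
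\[
[\theta]_{3,p}+[u]_{3,p}+[\theta-\theta_0]_{0,p/2}+[u-u_0]_{0,p/2}\to0\qquad(p=3,4).
\]
For the last term we applied \eqref{key} to $\theta-\theta_0$. Proposition \ref{deformation} gives $\|\theta(1)-\theta_0\|_X\to0$. Hence, by Lemma \ref{moments}, for $K=|x|^{-3}\sin m\phi$ with $m$ even,
\[
\int_0^1\!\!\int\theta\,u\cdot\nabla K\,dx\,dt=\langle K,\theta(1)-\theta_0\rangle\to0 .
\]
Replacing $\theta u$ by $\theta_0u_0$ changes the inner integral by at most
\[
C\big([\theta-\theta_0]_{0,3/2}[u]_{0,3}+[\theta_0]_{0,3}[u-u_0]_{0,3/2}\big)\to0 .
\]
We integrate by parts again and arrive at
\begin{equation}\label{vanish}
\iint(u_0\cdot\nabla\theta_0)^\sharp\sin m\phi\,ds\,d\phi\to0 .
\end{equation}
No boundary terms arise at the origin, since $\theta=O(|x|^2)$ and $u=O(|x|)$.

\medskip\noindent\textbf{Combining two interactions.}
For $m\ge4$ we have $\Lambda^{-1}(|x|\,p\sin m\phi)=|x|^2(T_mp)\sin m\phi$, where
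\[
T_mp(s)=\int_\R\mathcal T_m(r)\,p(s+r)\,dr,\qquad\mathcal T_m(r)=\frac{e^{3r}}{2\pi}\int_\T\frac{\cos m\phi}{|1-e^{r+i\phi}|}\,d\phi .
\]
The function $\mathcal T_m$ is integrable, with exponential decay at both ends. If $\theta_0=|x|\Theta$ and $\Lambda^{-1}\theta_0=|x|^2\Pi$, then
\[
(u_0\cdot\nabla\theta_0)^\sharp=(2\Pi+\Pi_s)\Theta_\phi-\Pi_\phi(\Theta+\Theta_s).
\]
Write $(\cdot,\cdot)$ for the inner product of $L^2(\R)$. After integrating by parts, the $s$-integral of this expression equals $8I_1\sin4\phi\cos8\phi+4I_2\cos4\phi\sin8\phi$ plus multiples of $\sin8\phi$ and $\sin16\phi$, where
\begin{align*}
I_1(q_2)&=\big(T_4q,(2-\partial)q_2\big)-\big(q,T_8(1-\partial)q_2\big),\\
I_2(q_2)&=\big(q,T_8(2+\partial)q_2\big)-\big(T_4q,(1+\partial)q_2\big).
\end{align*}
Taking $m=4$ and $m=12$ in \eqref{vanish} shows that $I_1,I_2\to0$ for both choices of $q_2$. In the following sum the terms with $T_8$ cancel:
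\begin{equation}\label{form}
I_1\big((2+\partial)q\big)+I_2\big((1-\partial)q\big)=\big(T_4q,[(4-\partial^2)-(1-\partial^2)]q\big)=3\,(T_4q,q).
\end{equation}
Hence $(T_4q,q)\to0$.

\medskip\noindent\textbf{Positivity.}
The formula for the Fourier transform of $|x|^ze^{im\phi}$ \cite[Chapter IV, \S4]{SW} gives
\[
\int_\R\mathcal T_m(r)e^{(z-1)r}\,dr=\frac12\,\frac{\Gamma(\frac{m+z+2}2)\,\Gamma(\frac{m-z-1}2)}{\Gamma(\frac{m+z+3}2)\,\Gamma(\frac{m-z}2)} .
\]
This holds first for $-2<\operatorname{Re}z<-1$, and then for $-m-2<\operatorname{Re}z<m-1$ by analytic continuation. Taking $m=4$ and $z=1+i\tau$, we see that the symbol of $T_4$ is
\[
t_4(\tau)=\tfrac12\,h\big(\tfrac72+\tfrac{i\tau}2\big)\,\overline{h\big(1+\tfrac{i\tau}2\big)},\qquad h(z)=\frac{\Gamma(z)}{\Gamma(z+\frac12)}=\frac1{\sqrt\pi}\int_0^1\frac{y^{z-1}}{\sqrt{1-y}}\,dy=\sum_{n\ge0}\frac{c_n}{z+n},
\]
with all $c_n>0$. By the series, the two values of $h$ have positive real parts and imaginary parts of the same sign. Thus $\operatorname{Re}t_4>0$. Stirling's formula gives $|\tau|\,t_4(\tau)\to1$ as $|\tau|\to\infty$, so $\operatorname{Re}t_4(\tau)\ge c/(1+|\tau|)$. Since $|\hat q(\tau)|^2\ge(1+\tau^2)^3|\hat g(\tau)|^2$, Plancherel's theorem yields $(T_4q,q)\ge c\|g\|_2^2=c$. This is a contradiction.
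\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $\mathcal A$ be the averaging operator given by a probability density $\chi$. Then $\langle\kappa,\mathcal Af\rangle=\langle\kappa',f\rangle$, where $\kappa'=\int|\det A|^{-1}(\kappa\circ A^{-1})\chi(A)\,dA$. We take $\chi$ concentrated so near the identity that the kernel $\kappa'$ is nonzero.

For $f\in\D_L$, let $f_1=|x|g(s)\sin2\phi$ be as in Proposition \ref{square}. That proposition and Lemma \ref{moments} give
\[
|\langle\kappa',f\rangle|=|\langle\kappa,f_1\rangle|\le C_L\big(\|f_1\|_X+\|g\|_2\big)\le C_L\|f\|_X .
\]
By Lemma \ref{kernels}, the same bound holds for $K^{(0)}$ and $K^{(\pm2)}$. Two integrations by parts show that $\partial_i\partial_j\Lambda^{-1}f(0)=\frac1{2\pi}\langle\partial_i\partial_j|x|^{-1},f\rangle$, and this kernel is a combination of those three. Hence $|\nabla R^\perp f(0)|\le C_L\|f\|_X$. Translation invariance extends the bound to all $x\in B_{2L}$. Outside $B_{2L}$ we have $|\nabla R^\perp f|\le C_L\|f\|_\infty$, and Lemma \ref{zygmund} applies. \qed

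\section{Proof of Theorem \ref{T2}: Classification}\label{S3}

The norms in question are admissible, with $w(N)=N^k$ in part (a). It suffices to show that the absence of norm inflation implies the stated conditions, and that these conditions imply propagation.

\subsection{Necessity}
Assume that there is no norm inflation in $X$.

\medskip\noindent\textbf{The embedding conditions.}
Let $\varphi=x_1x_2\chi(|x|)$, where $\chi\in C_c^\infty(1/2,1)$ is nonnegative and nonzero. The number $\langle\kappa,\varphi_N\rangle=\partial_1\partial_2\Lambda^{-1}\varphi_N(0)$ is positive and independent of $N$. For every finitely supported sequence $c_N\ge0$, Theorem \ref{T1} therefore gives
\begin{equation}\label{test}
\sum_Nc_N\le C\Big\|\sum_Nc_N\varphi_N\Big\|_X .
\end{equation}
If $X=B^w_{Y,q}$, then \eqref{bump} and Young's inequality bound the right side by $C\|(c_N/\nu(N))\|_{\ell^q}$. By duality, $\nu\in\ell^{q'}$.

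Let $X=W^kY$. The functions $\varphi_N$ are supported in the disjoint annuli $\frac1{2N}<|x|<\frac1N$. If $k=1$, the right side of \eqref{test} is at most $C\sup c_N$, which is absurd. If $k=2$, take $h\in Y$ with decreasing rearrangement $h^*$, and let $c_N=N^{-1}h^*(N^{-2})$ for $N\le N_0$. The derivatives of $\sum c_N\varphi_N$ of order at most two are bounded pointwise by $Ch^*(|x|^2)$. Letting $N_0\to\infty$ in \eqref{test}, we obtain
\[
\int_0^1h^*(t)\,t^{-1/2}\,dt\le C\sum_NN^{-1}h^*(N^{-2})\le C\|h\|_Y .
\]
This proves (ii).

\medskip\noindent\textbf{The Hilbert transform.}
Let $X=W^kY$. Choose a nonzero $\bar\theta_0\in\D_1$ so small that its solution exists on $[0,1]$, that $\|\bar\theta_0\|_X\le c_1/2$, where $c_1$ is the constant of Proposition \ref{deformation} for $L=1$, and that $0<|\beta(1,y_0)|<\pi$ for some $y_0\in B_1$ and some unit vector $\xi$. Fix a closed square $Q\subset B_1$ around $y_0$, with one side parallel to $\xi$, on which $\sin\beta(1,\cdot)\ne0$. Fix $f\in\D_1$ with $f=1$ on $Q$. The constants below depend on these choices only.

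Let $h$ be a real trigonometric polynomial of mean zero. Apply Lemma \ref{packet} with $\eta^{(k)}=h$ and $\delta_N=N^{-k}$. On a fixed square with one side parallel to $\xi$, and for large $N$, the distribution function of $h(N\xi\cdot y)$ is comparable to that of $h$. So its $Y$ norm there is comparable to $\|h\|_{Y(\T)}$. In particular,
\[
\|\theta_0-\bar\theta_0\|_X\le C\|h\|_{Y(\T)}+o(1)\qquad(N\to\infty).
\]
If $\|h\|_{Y(\T)}\le c$ with $c$ small, Proposition \ref{deformation} gives $\|\theta(1)-\bar\theta(1)\|_X\le C$. By Lemma \ref{packet}, uniformly for $y\in Q$,
\[
\nabla^k(\theta-\bar\theta)(1,\Phi_1(y))=\zeta^{\otimes k}\big[h(N\xi\cdot y)\cos\beta+\tilde h(N\xi\cdot y)\sin\beta\big]+o(1).
\]
Since $|\zeta|$ and $|\sin\beta|$ are bounded below on $Q$, it follows that $\|\tilde h\|_{Y(\T)}\le C$. Thus the Hilbert transform is bounded on trigonometric polynomials. For a general $h\in Y(\T)$, the transforms of the Fej\'er means of $h$ converge in measure to $\tilde h$, and the Fatou property of $Y$ gives (i).

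\subsection{Sufficiency}
We start with part (a). By Boyd's theorems \cite[Chapter 3, \S\S5--6]{BS}, condition (i) means that both Boyd indices of $Y(\T)$ lie in $(0,1)$. In that case, for any ball $B$, a sublinear operator which is bounded on $L^p(B)$ for all $1<p<\infty$ is bounded on the restriction of $Y$ to $B$. We apply this to the Hardy--Littlewood maximal operator $\mathcal M$ and to $\mathcal MR^\perp$, with $B=B_{L+1}$.

Let $\theta_0\in\D_L$, and consider times at which $\supp\theta\subset B$. Condition (ii) and the embedding $W^{1,1}\subset L^{2,1}$ give $\|\theta\|_{W^2L^{2,1}}\le C_L\|\theta\|_X$. Since $W^1L^{2,1}\subset L^\infty$ and $R$ is bounded on $L^{2,1}$,
\begin{equation}\label{lipX}
\|u\|_\infty+\Lip(\theta)\le C_L\|\theta\|_X .
\end{equation}
We use the pointwise interpolation inequality $|\nabla^jh|\le C\|h\|_\infty^{1-j/m}(\mathcal M\nabla^mh)^{j/m}$, $0\le j\le m$, from \cite{MS}, with $h=\nabla u$ and $h=\nabla\theta$. For $1\le n\le k$ it gives
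\[
|D_t\nabla^n\theta|\le C\sum_{j=0}^{n-1}|\nabla^{j+1}u|\,|\nabla^{n-j}\theta|\le C\Lip(\theta)\,\mathbf 1_B\big(\mathcal M\nabla^n\theta+\mathcal MR^\perp\nabla^n\theta\big).
\]
We integrate along the flow, which preserves the $Y$ norm, and obtain
\begin{equation}\label{riccati}
\|\theta(t)\|_X\le C\|\theta_0\|_X+C_L\int_0^t\|\theta(t')\|_X^2\,dt' .
\end{equation}
By \eqref{lipX}, \eqref{riccati} and a continuity argument, for $t\le c/\|\theta_0\|_X$ the solution stays smooth, is supported in $B$, and has norm at most $C\|\theta_0\|_X$.

In part (b), H\"older's inequality and \eqref{bernstein} give
\[
\Lip(\theta)\le C\sum_NN\|P_N\theta\|_\infty\le C\|\nu\|_{\ell^{q'}}\|\theta\|_X .
\]
With $e_N=\|\theta-S_N\theta\|_Y$, the norm of $X$ is equivalent to $\|\theta\|_Y+\|(w(N)e_N)_{N\ge1}\|_{\ell^q}$. So Lemma \ref{tails} gives \eqref{riccati} again, and we conclude in the same way. \qed

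\section{Proof of Theorem \ref{T3}: The Hardy Space Criterion}\label{S4}

Let $\theta$ be as in Theorem \ref{T3}. Constants in this section may depend on $k$, $T$, $\|\theta_0\|_{W^{k,1}}$ and $\sup_t\|\theta(t)\|_{W^2L^{2,1}}$, but not on $N$. The functions $\nabla\theta$ and $\nabla u$ are bounded in $W^1L^{2,1}$, hence in $H^1\cap C_0$.

\subsection{Truncating the Solution}
We cannot assume that the quantities to be estimated are finite, so we work with $\theta^N=S_N\theta$ and $u^N=S_Nu$. With $\tau_N(a,h)=S_N(ah)-S_Na\,S_Nh$, they solve
\begin{equation}\label{forced}
\partial_t\theta^N+u^N\cdot\nabla\theta^N=F_N,\qquad F_N=-\dv\tau_N(u,\theta).
\end{equation}

\begin{lemma}\label{truncation}
On $[0,T]$ we have $\|\theta\|_{H^{k-1}}\le C$ and $\|F_N\|_1\le CN^{-k}$.
\end{lemma}

\begin{proof}
Let $e_N=\|\theta-S_N\theta\|_p$, where $p=1$ or $2$. Since the flow is bi-Lipschitz, $\|\nabla\theta\|_p\le C$, and so $e_N\le C/N$. Lemma \ref{tails} gives $e(t)\le d+C\int_0^t\mathcal Le$, where $d_N=e_N(0)+C\mathbf 1_{N\le2}$. We iterate this inequality. The remainder tends to zero because $\mathcal L$ is bounded on $\ell^\infty$ with the weight $N$. Hence $e(t)\le\exp(Ct\mathcal L)d$.

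For $p=1$ we have $\sup N^kd_N\le C$. For $p=2$ we have $\sum N^{2k-2}d_N^2\le C$, because $W^{k,1}\subset H^{k-1}$. The operator $\mathcal L$ is bounded in both of these norms, so the same bounds hold for $e(t)$. The second is the $H^{k-1}$ estimate. The first, with \eqref{Fbound}, is the estimate for $F_N$.
\end{proof}

\subsection{Tracking the Tangential Derivative}
In this subsection we omit the index $N$ from $\theta^N$, $u^N$ and $F_N$. Accordingly, $D_t$ and $\Phi_t$ refer to $u^N$. Set
\[
b=\nabla^\perp\theta,\qquad g=(D^\beta\theta)_{|\beta|=k-1},\qquad J=b\cdot\nabla g=\partial_i(b_ig),\qquad v=b_iR_ig,\qquad z=R_i(b_ig).
\]
Then $\nabla z=RJ$ and $v_\beta=-D^\beta u\cdot\nabla\theta$. The functions $g,v,z$ are bounded in $L^2$. Differentiating \eqref{forced}, we get
\begin{equation}\label{geq}
D_tg=v+\mathsf Ag+f+\nabla^{k-1}F .
\end{equation}
Here the matrix $\mathsf A$ is linear in $\nabla u$. The term $f$ collects the products $D^\gamma u\cdot\nabla D^{\beta-\gamma}\theta$ with $2\le|\gamma|\le k-2$. It is a sum of terms $f_1f_2$ with both factors bounded in $H^1$. Define
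\[
G(t)=\|\nabla g(t)\|_1,\qquad H(t)=\|RJ(t)\|_1 .
\]
For fixed $N$ these are bounded functions of $t$, by \eqref{band}. Note that $\|J\|_{\Hone}\le C(G+H)$.

\begin{lemma}\label{system}
We have $\|D_t\nabla g-RJ\|_1\le C(1+G)$ and $\|D_tRJ\|_1\le C(1+G+H)$.
\end{lemma}

\begin{proof}
We have $z-v=[R_i,b_i]g$ and $R_j(z-v)=[R_jR_i,b_i]g-[R_j,b_i]R_ig$. By Lemma \ref{calderon}, the gradients of both functions are bounded in $L^1$. Since $R_jR$ maps $\Hone$ to $L^1$, it follows that
\begin{equation}\label{vbounds}
\|\nabla v-RJ\|_1\le C,\qquad\|\nabla R_jv\|_1\le\|R_jRJ\|_1+C\le C(1+G+H).
\end{equation}
Now take the gradient of \eqref{geq}. The terms $\nabla u\,\nabla g$ and $\mathsf A\nabla g$ have $L^1$ norm at most $CG$. The terms $(\nabla\mathsf A)g$ and $\nabla f$ are sums of products of two functions bounded in $L^2$. Finally, $\|\nabla^kF\|_1\le C$ by Lemma \ref{truncation} and \eqref{band}. This proves the first estimate.

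For the second, we use $D_tb=b\cdot\nabla u+\nabla^\perp F$, which implies $D_tJ=b\cdot\nabla D_tg+\nabla^\perp F\cdot\nabla g$. Hence
\begin{equation}\label{RJeq}
D_tRJ=[u\cdot\nabla,R]J+\nabla R_i(b_iD_tg)+\nabla R_i\big((\nabla^\perp F)_i\,g\big).
\end{equation}
By \eqref{lipcomm}, the first term has $L^1$ norm at most $C\|J\|_{\Hone}$. By \eqref{band} and Bernstein's inequality, the last has $L^1$ norm at most $CN\|\nabla F\|_2\|g\|_2\le CN^{3-k}\le C$.

In the middle term we substitute \eqref{geq}. For $\mathsf Ag$ we write
\[
R_i(b_i\mathsf Ag)=\mathsf Az+[R_i,\mathsf A](b_ig),
\]
and Lemma \ref{calderon} bounds the gradient in $L^1$ by $C(1+H)$. For the other terms we write $R_i(b_ih)=b_iR_ih+[R_i,b_i]h$, so that
\[
\|\nabla R_i(b_ih)\|_1\le C\big(\|h\|_2+\|\nabla Rh\|_1\big).
\]
For $h=v$ we apply \eqref{vbounds}. For $h=\nabla^{k-1}F$ the right side is bounded, by Lemma \ref{truncation}, Bernstein's inequality and \eqref{band}. For $h=f_1f_2$ it is bounded because $H^1\subset L^4$ and $R(f_1f_2)=f_1Rf_2+[R,f_1]f_2$.
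\end{proof}

\begin{lemma}\label{twosided}
On $[0,T]$ we have $H(t)\le C(1+H(0))$ and $G(t)\le C(1+tH(0))$. There is $t_0>0$, depending on the same quantities as $C$, such that $tH(0)\le2G(t)+C$ for $t\le t_0$.
\end{lemma}

\begin{proof}
We integrate the estimates of Lemma \ref{system} along the measure preserving flow. Since $G(0)\le C$, Gr\"onwall's lemma gives $G+H\le C(1+H(0))$. The first estimate then gives $G(t)\le C(1+tH(0))$, and the second gives
\[
\|RJ(t)\circ\Phi_t-RJ(0)\|_1\le Ct(1+H(0)).
\]
Inserting both into the first estimate, we find
\[
\big\|\nabla g(t)\circ\Phi_t-\nabla g(0)-t\,RJ(0)\big\|_1\le Ct+Ct^2H(0).
\]
Thus $tH(0)\le G(t)+C+Ct^2H(0)$. For small $t$ the last term is absorbed on the left.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We restore the index $N$. Symbols without it now refer to $\theta$ itself, with $J=\partial_i(b_ig)$ understood as a distribution. At every time, $J^N=S_NJ-\partial_i\tau_N(b_i,g)$. By \eqref{taubounds} and \eqref{band},
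\[
\|J^N-S_NJ\|_{\Hone}\le CN\|\tau_N(b,g)\|_1\le C\|\nabla b\|_2\|g\|_2\le C .
\]
Also $J^N\to J$ in distributions. Since $G^N(0)\le C$, the lower semicontinuity recalled in Appendix \ref{SB} gives
\begin{equation}\label{HJ}
H^N(0)\le C\big(1+\mathcal J(\theta_0)\big),\qquad\mathcal J(\theta_0)\le C\Big(1+\liminf_{N\to\infty}H^N(0)\Big).
\end{equation}

\medskip\noindent\textbf{The lower bound.}
Let $0<t\le\min\{T,t_0\}$, and suppose that $\theta(t)\in W^{k,1}$. Then $G^N(t)\le C\|\theta(t)\|_{W^{k,1}}$. Lemma \ref{twosided} and \eqref{HJ} yield
\begin{equation}\label{lower}
t\,\mathcal J(\theta_0)\le C\big(1+\|\theta(t)\|_{W^{k,1}}\big).
\end{equation}
In particular, $\mathcal J(\theta_0)$ is finite.

\medskip\noindent\textbf{The upper bound.}
Suppose that $\mathcal J(\theta_0)<\infty$. Letting $N\to\infty$ in Lemma \ref{twosided}, we see that $J(t)$ is bounded in $\Hone$, and that $\mu(t)=\nabla g(t)$ is a measure of total variation
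\begin{equation}\label{upper}
\|\mu(t)\|\le C\big(1+t\,\mathcal J(\theta_0)\big).
\end{equation}
It remains to exclude a singular part. By Lemma \ref{calderon}, $\nabla v=RJ-\nabla[R_i,b_i]g$ is bounded in $L^1$. Equation \eqref{geq} holds for $\theta$ with $F=0$. We differentiate it, which is legitimate because $\nabla u\in H^1\cap C_0$ and $g\in L^2$. The result is
\[
\partial_t\mu+\dv(u\mu)=\mathsf B\mu+h,
\]
where $\mathsf B$ is bounded and continuous in $x$, and $h\in L^\infty([0,T];L^1)$. As $u$ is Lipschitz, the image $\bar\mu(t)$ of $\mu(t)$ under $\Phi_t^{-1}$ satisfies
\[
\bar\mu(t)=\mu(0)+\int_0^t\big[(\mathsf B\circ\Phi_{t'})\,\bar\mu+h\circ\Phi_{t'}\big]\,dt' .
\]
This linear equation has at most one solution bounded in total variation. Since $\mu(0)\in L^1$, Picard iteration produces a solution in $C([0,T];L^1)$. So $\mu=\bar\mu\circ\Phi_t^{-1}$ belongs to $C([0,T];L^1)$. The same is true of $\theta$, and therefore $\theta\in C([0,T];W^{k,1})$.

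\medskip\noindent\textbf{The constants.}
Inequality \eqref{law} is invariant under $\theta\mapsto\lambda\theta(\lambda t)$, so we may assume $\|\theta_0\|_{W^{k,1}}=1$. The local theory then bounds $\|\theta(t)\|_{W^2L^{2,1}}$ by an absolute constant on a fixed time interval. On that interval all the constants above depend only on $k$, and \eqref{lower} and \eqref{upper} give \eqref{law}. \qed

\appendix

\section{Energy Estimates}\label{SA}

\begin{proof}[Proof of Lemma \ref{packet}]
Write $|h|_{n,p}=\sum_{j\le n}N^{-j}\|\nabla^jh\|_p$. We use the first term of the standard expansion of a multiplier on an oscillating function. Let $m$ be smooth away from the origin, and either homogeneous of degree zero or supported in an annulus. If $A\in C_c^\infty$ and $\psi$ is real and smooth with $\nabla\psi\ne0$, then
\begin{equation}\label{phase}
\big|m(D/N)(Ae^{iN\psi})-m(\nabla\psi)Ae^{iN\psi}\big|_{n,p}\le C_n/N,\qquad2\le p\le\infty,
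\end{equation}
where $D=-i\nabla$. The singularity of $m$ at the origin is harmless. Indeed, by nonstationary phase, the frequencies below $cN$ contribute less than any power of $1/N$ in every $H^n$.

Let $\psi(t,x)=\xi\cdot\Phi_t^{-1}(x)$, so that $\nabla\psi\circ\Phi_t=\zeta$. Then $\Psi_N$ is the finite sum $\sum_{l\ne0}A_le^{ilN\psi}$, where $A_l\circ\Phi_t=\hat\eta(l)f e^{-i\sgn(l)\beta}$. By \eqref{phase},
\[
R^\perp\Psi_N=\frac{\nabla^\perp\psi}{|\nabla\psi|}\sum_li\sgn(l)A_le^{ilN\psi}+e,\qquad|e|_{n,p}\le C_n/N .
\]
Both $\psi$ and $\bar\theta$ are transported by an area preserving flow, so $(\nabla^\perp\psi\cdot\nabla\bar\theta)\circ\Phi_t=\xi^\perp\cdot\nabla\bar\theta_0$. The definition of $\beta$ now gives
\[
(\partial_t+\bar u\cdot\nabla)\Psi_N+R^\perp\Psi_N\cdot\nabla\bar\theta=e\cdot\nabla\bar\theta .
\]
The part of $\nabla\Psi_N$ of size $N$ is parallel to $\nabla\psi$, and hence orthogonal to the main part of $R^\perp\Psi_N$. So $|R^\perp\Psi_N\cdot\nabla\Psi_N|_{n,4}\le C_n$. Since $\delta_N\le C/N$, the function $\theta^{\rm a}=\bar\theta+\delta_N\Psi_N$ solves \eqref{SQG} with a residual $E$, and
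\[
|E|_{n,4}\le C_n\delta_N/N,\qquad|\nabla\theta^{\rm a}|_{n,\infty}+|\nabla R^\perp\theta^{\rm a}|_{n,\infty}\le C_n .
\]

The difference $z=\theta-\theta^{\rm a}$ vanishes initially and solves
\[
\partial_tz+(R^\perp\theta^{\rm a}+R^\perp z)\cdot\nabla z+R^\perp z\cdot\nabla\theta^{\rm a}=-E .
\]
We differentiate up to $n\ge2$ times and estimate in $L^4$. The terms containing $\theta^{\rm a}$ are handled by the Leibniz rule. For the quadratic term we use the Moser estimate $\|[\nabla^j,R^\perp z\cdot\nabla]z\|_4\le C\Lip(z)\|\nabla^jz\|_4$. This gives
\[
\frac d{dt}|z|_{n,4}\le C_n\big(1+\Lip(z)\big)|z|_{n,4}+C_n\delta_N/N .
\]
As long as $\Lip(z)\le1$, we get $|z|_{n,4}\le C_n\delta_N/N$. The rescaled Sobolev inequality then yields
\[
|z|_{n-1,\infty}+|R^\perp z|_{n-1,\infty}\le C_nN^{1/2}|z|_{n,4}\le C_n\delta_NN^{-1/2}.
\]
In particular $\Lip(z)\le CN^{-1/2}$, so for large $N$ these bounds persist on all of $[0,1]$.
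\end{proof}

\begin{proof}[Proof of Lemma \ref{cylinder}]
The bound for $a'$ follows from $a'(s)=-\frac3{4\pi}\int_\T\theta^\sharp\sin2\phi\,d\phi$. Let $Z_j=[j,j+1]\times\T$ and $d_j=\|\theta^\sharp\|_{W^{m,p}(Z_j)}$. We claim that
\[
\|v^\sharp\|_{W^{m,p}(Z_i)}\le C\sum_je^{-|i-j|}d_j ,
\]
which implies \eqref{key} by Young's inequality. By scaling we may take $i=0$. Use smooth radial cutoffs to write $\theta=\theta_1+\theta_2+\theta_3$, with the three pieces supported in $\{s\le-1\}$, $\{-2\le s\le3\}$ and $\{s\ge2\}$.

The contribution of $R^\perp\theta_1$ on $Z_0$ is at most $C\|\theta_1\|_1\le C\sum_{j<0}e^{3j}d_j$. That of $R^\perp\theta_2$ is at most $C\sum_{|j|\le2}d_j$, by the Calder\'on--Zygmund theorem. The field $R^\perp\theta_3$ is smooth on $\{|x|\le e\}$, and its derivatives of order at least two are bounded there by
\[
C\int|\theta_3(y)|\,|y|^{-4}\,dy\le C\sum_{j\ge2}e^{-j}d_j .
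\]
Since $\Lambda^{-1}\theta_3$ is odd-odd, the first order Taylor polynomial of $R^\perp\theta_3$ at the origin is $(\int\kappa\theta_3)(-x_1,x_2)$. Finally, $a(s)-\int\kappa\theta_3$ has $W^{m,p}(0,1)$ norm at most $C(d_0+d_1+d_2)$. The claim follows.

For $p\ge2$ we have $W^{2,p}\subset L^\infty$ and $W^{1,p}\subset L^{2p}$ on the cylinder. The first embedding and \eqref{key} give the bound for $\Lip(\theta)$. The function $\Theta=\theta^\sharp$ solves
\begin{equation}\label{cyleq}
\partial_t\Theta+U\cdot\nabla_{s,\phi}\Theta+U_1\Theta=0,\qquad U=a(s)(-\cos2\phi,\sin2\phi)+\big(v^\sharp\cdot e_\phi,\,v^\sharp\cdot e_\phi^\perp\big).
\end{equation}
By \eqref{key}, a derivative of $U$ of order $j\le3$ is the sum of a function bounded by $C\|a\|_\infty$ and a function of $W^{3-j,p}$ norm at most $C[\theta]_{3,p}$. We differentiate \eqref{cyleq} up to three times and estimate in $L^p$. There are no boundary terms, because $\Theta$ and its derivatives are $O(e^s)$ as $s\to-\infty$ and vanish for large $s$. In the products $\nabla^jU\,\nabla^{4-j}\Theta$ with $j=1,2,3$, we treat the Sobolev part of $\nabla^jU$ by H\"older's inequality with exponents $(\infty,p)$, $(2p,2p)$ and $(p,\infty)$. The remaining products are of lower order. This proves \eqref{energy}. When $a\equiv0$, the last assertion follows from \eqref{cyleq} and H\"older's inequality.
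\end{proof}

\section{Commutator Estimates}\label{SB}

We norm the Hardy space by $\|h\|_{\Hone}=\|h\|_1+\|Rh\|_1$. This is equivalent to the $L^1$ norm of the smooth maximal function, and Calder\'on--Zygmund operators map $\Hone$ into $L^1$; see \cite[Chapter III]{St}. By Fatou's lemma, a distributional limit $h$ of functions $h_n$ satisfies $\|h\|_{\Hone}\le C\liminf\|h_n\|_{\Hone}$. If $u$ is Lipschitz and divergence free, then $[u\cdot\nabla,R]=[u_j,\partial_jR]$ has a standard kernel, and it is bounded on $L^2$ by Calder\'on's theorem \cite{Cal}. Hence
\begin{equation}\label{lipcomm}
\|[u\cdot\nabla,R]h\|_1\le C\|\nabla u\|_\infty\|h\|_{\Hone}.
\end{equation}

By a \emph{multiplier of degree $n$} we mean one whose symbol is smooth away from the origin and homogeneous of degree $n$. If $P$ has degree $n>0$ and $\hat h$ is supported in $\{|\xi|\le8N\}$, then summing over dyadic shells gives
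\begin{equation}\label{band}
\|Ph\|_Y\le CN^n\|h\|_Y .
\end{equation}
The next lemma is a classical form of Calder\'on's commutator estimate. We include the short derivation.

\begin{lemma}\label{calderon}
If $T$ is a multiplier of degree zero, $a\in H^1$ and $h\in L^2$, then
\[
\|\nabla[T,a]h\|_1\le C\|\nabla a\|_2\|h\|_2 .
\]
\end{lemma}

\begin{proof}
Let $P=\partial_lT$, with symbol $p$. Since $\partial_l[T,a]h=[P,a]h-(\partial_la)Th$, it suffices to bound $[P,a]h$. The Coifman--Meyer theorem \cite{CM} states that a bilinear multiplier with $|\partial^\alpha\sigma(\xi,\eta)|\le C_\alpha(|\xi|+|\eta|)^{-|\alpha|}$ maps $L^2\times L^2$ to $L^1$. Decompose $a=\sum a_M$ and $h=\sum h_N$ into homogeneous dyadic pieces, with frequencies $\eta$ and $\xi$ respectively.

The sum of $[P,a_M]h_N$ over $M\le N/16$ is such a multiplier applied to $(\nabla a,h)$, because $p(\xi+\eta)-p(\xi)=\eta\cdot\int_0^1\nabla p(\xi+t\eta)\,dt$. So is the sum of $P(a_Mh_N)$ over $N\le M/16$, because $p(\xi+\eta)=\eta\cdot\eta\,p(\xi+\eta)/|\eta|^2$. The remaining terms are $P(a_Mh_N)$ with $M/16<N<16M$ and $a_MPh_N$ with $N<16M$. Each has $L^1$ norm at most $C(N/M)\|\nabla a_M\|_2\|h_N\|_2$, and Schur's test sums these bounds.
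\end{proof}

A symmetric form of the identity of Constantin, E and Titi \cite{CET} reads
\[
\tau_N(a,h)(x)=\frac12\iint\rho_N(y)\rho_N(y')\big(a(x-y)-a(x-y')\big)\big(h(x-y)-h(x-y')\big)\,dy\,dy' .
\]
It gives
\begin{equation}\label{taubounds}
\|\tau_N(a,h)\|_Y\le\frac CN\|\nabla a\|_\infty\|h\|_Y,\qquad\|\tau_N(a,h)\|_1\le\frac CN\|\nabla a\|_2\|h\|_2 .
\end{equation}
For a sequence $(e_N)_{N\ge1}$ put $(\mathcal Le)_N=\sum_{M\ge\max\{1,N/4\}}e_M$. For every weight $w$ we have $w(N)\le C(N/M)w(M)$ when $M\ge N/4$. So $\mathcal L$ is bounded in the norm $\|(w(N)e_N)\|_{\ell^q}$ for $1\le q\le\infty$.

\begin{lemma}\label{tails}
Let $\theta$ be a smooth or strong solution with $\theta_0\in Y$. Let $e_N=\|\theta-S_N\theta\|_Y$, and let $F_N$ be as in \eqref{forced}. Then
\begin{equation}\label{Fbound}
\|F_N\|_Y\le C\Lip(\theta)\big((\mathcal Le)_N+\mathbf 1_{N\le2}\|\theta_0\|_Y\big),
\end{equation}
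and
\[
e_N(t)\le e_N(0)+C\int_0^t\Lip(\theta)\big((\mathcal Le)_N+\mathbf 1_{N\le2}\|\theta_0\|_Y\big)\,dt' .
\]
\end{lemma}

\begin{proof}
Define $e_{1/2}$ and $e_{1/4}$ by the same formula. Both are at most $C\|\theta\|_Y=C\|\theta_0\|_Y$. On each dyadic annulus $R^\perp$ is a convolution with a kernel of fixed $L^1$ norm, so $\|u-S_Nu\|_Y\le C\sum_{M\ge N}e_M$. Since $\tau_N(S_{N/4}u,S_{N/4}\theta)=0$, we have
\[
\tau_N(u,\theta)=\tau_N(u,\theta-S_{N/4}\theta)+\tau_N(u-S_{N/4}u,S_{N/4}\theta).
\]
The Fourier transform of $\tau_N$ is supported in $\{|\xi|\le4N\}$, so \eqref{Fbound} follows from \eqref{taubounds} and \eqref{band}. Finally,
\[
D_t(\theta-S_N\theta)=-F_N-(u-S_Nu)\cdot\nabla S_N\theta ,
\]
and we integrate along the measure preserving flow of $u$.
\end{proof}

\end{document}
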